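\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ad}{\operatorname{ad}}
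\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title[Simple modules with nonzero annihilator]{Simple modules with nonzero annihilator for classical Lie superalgebras at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex Lie superalgebra $\fsl(m|n)$ or $\osp(m|2n)$ of infinite rank, possibly one of the Lie algebras $\fsl(\infty)$, $\fo(\infty)$, $\fsp(\infty)$. We classify all simple $\g$-modules with nonzero annihilator in terms of Weyl superalgebras and Young diagrams. No weight or finiteness condition is imposed. The main step is a translation principle which does not use a center: each such module is, in a unique way, a distinguished subquotient $M*T$ of $M\otimes T$, where $T$ is a simple tensor module and $M$ is a faithful simple module over the invariants of a classical supergroup $G$ in a Weyl superalgebra $W$. The modules $M$ correspond bijectively to the simple $G$-equivariant $W$-modules with faithful space of invariants. As applications, we list the simple weight modules of level one, with arbitrary weight multiplicities, and obtain bijections between simple modules over $\g$ and over Lie algebras.
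\end{abstract}

\maketitle

{\small
\noindent 2020 MSC: Primary 17B65, 17B10, 17B35\\
\noindent Keywords and phrases: direct limit Lie superalgebra, primitive ideal, translation principle, Weyl superalgebra, Howe duality.}

\section*{Introduction}

The primitive ideals of the enveloping algebras of $\fsl(\infty)$, $\fo(\infty)$, $\fsp(\infty)$ are known by work of Penkov and Petukhov \cite{PP1}, \cite{PP2} and Fadeev \cite{F}, which builds on results of Zhilinskii. A nonzero primitive ideal is labeled by two integers and by one or two Young diagrams. The next question is to describe the simple modules with a given annihilator. If both integers vanish, the answer is a single tensor module \cite{Sa}, \cite{PP1}. For the other ideals, the results we know of concern special classes of modules. In particular, simple bounded weight modules are classified in \cite{GrP} for the three Lie algebras, and in \cite{GPS} for $\fsl(\infty|\infty)$ and the infinite-dimensional Lie superalgebras $\osp(m|2n)$. Each of these modules is either a tensor module or a pullback from a Weyl or Clifford superalgebra.

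In finite rank, modules with different annihilators are compared by translation functors \cite{J}, \cite{BG}, and modules over a Lie superalgebra are compared with modules over its even part by Gorelik's equivalence \cite{G}. Both constructions project to a central character. At infinity the center consists of scalars, and it is pointed out in \cite{GPS} that one is therefore left without such a guiding principle. We show that a translation principle holds nevertheless. It implies that the two sources of bounded modules found in \cite{GPS}, once they are combined, account for all simple modules with nonzero annihilator.

Let $\g$ be $\fsl(m|n)$ or $\osp(m|2n)$ with $m+n=\infty$. A finite-dimensional superspace $E$, endowed with a bilinear form if $\g=\osp(m|2n)$, determines a Howe dual pair \cite{H}. This consists of a homomorphism from $U(\g)$ to a Weyl superalgebra $W_E$ in infinitely many variables, and of an action on $W_E$ of the supergroup $G=GL(E)$ or $OSp(E)$. Every nonzero primitive ideal has the form $I(E,T)=\Ann (W_E\otimes T)$ for a unique $E$ and a unique simple tensor module $T$. The dimension of $E$ records the two integers above, and $T$ records the Young diagrams.

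Our first main result, Theorem \ref{translation}, says that the set of simple modules with annihilator $I(E,T)$ does not depend on $T$. If $M$ is any simple module with annihilator $I(E,\C)$, then $M\otimes T$ has exactly one simple subquotient $M*T$ with annihilator $I(E,T)$, and $M\mapsto M*T$ is a bijection. To our knowledge this is new already for $\fsl(\infty)$.

Our second main result, Theorem \ref{classification}, adds a Howe correspondence $N\mapsto\Theta(N)$, where $\Theta(N)$ is the socle of the space of invariants $N^G$. Altogether, the simple $\g$-modules with nonzero annihilator are the modules
$$\Theta(N)*T,$$
where $N$ is a simple $G$-equivariant $W_E$-module with $\Ann N^G=I(E,\C)$, and the triple $(E,N,T)$ is unique. This is a classification relative to Weyl superalgebras, whose simple modules are not known explicitly in general. It becomes an explicit list for weight modules with $\dim E=1$. The list extends those of \cite{GrP} and \cite{GPS} to modules with unbounded, and even infinite, weight multiplicities. We also obtain analogues of Gorelik's theorem for arbitrary simple modules. Modules with zero annihilator are not considered.

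Here is the idea of the proof. Tensoring with $T$ embeds $U(\g)/I(E,T)$ in the much larger algebra
$$R=U(\g)/I(E,\C)\otimes U(\g)/\Ann T.$$
We show that the image has a nonzero ideal $\fc$ such that $\fc R\fc$ lies in the image. To separate the two factors of $R$ we use an immanant identity of $W_E$, with all but two of its indices placed far away from the elements under consideration. This takes over the role of the Casimir operators. Moving indices to infinity is a device familiar from Olshanski's theory \cite{O}, in which Howe duality produces unitary representations of infinite-dimensional classical groups.

The paper is organized as follows. Section 1 contains preliminaries on tensor modules and a lemma on prime superalgebras. In Section 2 we introduce $W_E$ and put the known description of primitive ideals in the form we need. The translation principle is proved in Section 3, and the classification is completed in Section 4. Section 5 treats weight modules and the comparison with Lie algebras.

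\section{Preliminaries}

We work over $\C$. Modules, submodules and ideals are $\Z_2$-graded, isomorphisms are even, and ideals are two-sided unless stated otherwise. The sign rule is used tacitly.

Let $\II=\II_{\bar0}\sqcup\II_{\bar1}$ be a countably infinite set of indices, and let $e_i,e_{-i}$ be vectors whose parity is that of $i\in\II$. There are two types of Lie superalgebras $\g=\g(V)$.
\begin{itemize}
\item In \emph{type $\fsl$}, the superspace $V$ has basis $\{e_i\}$, the superspace $V_*$ has the dual basis $\{e_{-i}\}$, and $\g=\fsl(V)$ is the kernel of the supertrace on $\fgl(V)=V\otimes V_*$. We put $X_{ij}=e_i\otimes e_{-j}$.
\item In \emph{type $\osp$}, the superspace $V$ has basis $\{e_{\pm i}\}$, possibly with one more even vector $e_0$, and an even supersymmetric form which pairs $e_i$ with $e_{-i}$. Here $\g=\osp(V)=\Lambda^2V$. We put $X_{ij}=e_i\wedge e_{-j}$.
\end{itemize}
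In both types $\g$ is simple. We write $U=U(\g)$, and $U_{\le m}$ for the standard filtration. Weights refer to the diagonal Cartan subalgebra $\h$. For $i\neq j$ the vector $X_{ij}$ has weight $\varepsilon_i-\varepsilon_j$.

Let $\JJ$ be one of the sets $\II_{\bar0}$, $\II_{\bar1}$, chosen to be infinite. The indices in $\JJ$ define a purely even or purely odd subspace $V'\subset V$, and $\g(V')$ is $\fsl(\infty)$, $\fo(\infty)$ or $\fsp(\infty)$.

A \emph{tensor space} is a finite direct sum of modules $V^{\otimes p}\otimes V_*^{\otimes q}$, where $q=0$ in type $\osp$. The \emph{index set} of a tensor consists of the $i\in\II$ such that $e_i$ or $e_{-i}$ occurs in it. Index sets of elements of $U$ are defined likewise. A \emph{Brauer map} between tensor spaces is a linear combination of compositions of permutations and contractions. It is defined simultaneously for all $V$ of a given type.

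For $V=V'$ the following facts are proved in \cite{PStyr} and \cite{DPS}. Tensor spaces have finite length and are injective in the category of their subquotients. Each of these subquotients embeds in a tensor space. All homomorphisms between tensor spaces are Brauer maps. Moreover, a Brauer map which vanishes for $V'$ vanishes identically, as $\dim V'=\infty$.

The next lemma is a form of Serganova's equivalence of categories of tensor modules \cite{S}. We give a proof which includes the case when one homogeneous component of $V$ is finite dimensional.

\begin{lemma}\label{brauer}
\begin{enumerate}
\item[(a)] For Brauer maps $\varphi,\psi$ with the same source, the inclusion $\ker\varphi\subset\ker\psi$ holds either for all $V$ of the given type or for none.
\item[(b)] Every submodule $L$ of a tensor space $\TT$ is the kernel of a Brauer map.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the inclusion holds for $V$, then it holds for $V'$. By injectivity, $\psi=\chi\varphi$ for a Brauer map $\chi$.

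(b) Assume first that $\dim V/V'<\infty$. By (a), kernels of Brauer maps satisfy the descending chain condition. So it suffices to find, for each $t\in\TT\setminus L$, a Brauer map which kills $L$ but not $t$.

Let $V''\subset V'$ be obtained by omitting the indices of $t$, and set $\mathfrak k=\g(V'')$. The class of $t$ in $\TT/L$ is $\mathfrak k$-invariant, and $\TT/L$ is semisimple over each finite-dimensional simple subalgebra of $\mathfrak k$. Hence $t\notin L+\mathfrak k\TT$, and some $\mathfrak k$-invariant functional $f$ on $\TT$ kills $L$ but not $t$. Since $\TT$ is a tensor space for $V''$, the functional $f$ is a combination of products of contractions over $V''$ and of coordinate functions. A contraction over $V''$ differs from the full contraction by finitely many terms. Thus $f=\ell\circ\varphi$, where $\varphi$ is a Brauer map and $\ell$ is a \emph{finitary} functional, i.e., a finite combination of products of coordinate functions.

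Let $\overline L$ be the common kernel of the finitary functionals which vanish on $\varphi(L)$. Then $\varphi(t)\notin\overline L$. In type $\fsl$, fix a tensor and a finitary functional. For almost all $k\in\JJ$, the corresponding matrix coefficient of $X_{ik}X_{kj}$ equals, up to sign, that of $X_{ij}$ acting on the factors $V$ only. The product $X_{kj}X_{ik}$ gives in the same way the action on the factors $V_*$. Therefore $\overline L$ is stable under $\fgl(V)\oplus\fgl(V_*)$. In type $\osp$, the products $(v\wedge e_{-k})(e_k\wedge v')$ show that $\overline L$ is stable under $\fgl(V)=V\otimes V$. By Schur--Weyl duality \cite{Se}, \cite{BR}, we get $\overline L=\ker\psi$ for a linear combination $\psi$ of permutations. The map $\psi\varphi$ is as required.

In general, $V$ is a union of coordinate subspaces $V_n$ which contain $V'$ with finite codimension. Each $L\cap\TT(V_n)$ is the kernel of a Brauer map. All these kernels agree on $V'$, so by (a) one map serves for all $n$.
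\end{proof}

Thus the submodule lattice of a tensor space is the same for all $V$ of a given type. In particular it has finite length. For $V'\subset V$ the identification is given by intersection. It respects tensor products and preimages under Brauer maps, and hence also images. The bracket of $\g$, its action on tensor spaces, and the product and coproduct of its tensor algebra are all given by Brauer maps. This yields the following.

\begin{corollary}\label{ideals}
The lattices of ideals of the superalgebras $U(\g(V))$, for all $V$ of a given type, are canonically isomorphic. The isomorphisms preserve products of ideals, hence prime ideals. For $V'\subset V$ the isomorphism is $I\mapsto I\cap U(\g(V'))$. \qed
\end{corollary}

For $\fo(\infty)$ and $\fsp(\infty)$ this is due to Penkov and Petukhov \cite{PP1}.

A \emph{simple tensor module} $T$ is the space of traceless tensors in the image of a Young symmetrizer $c_\lambda\otimes c_\mu$ on $V^{\otimes p}\otimes V_*^{\otimes q}$. It is simple by \cite{PStyr} and Lemma \ref{brauer}. We fix one such module for each pair of Young diagrams $(\lambda,\mu)$, with $\mu=\emptyset$ in type $\osp$, and put $\deg T=p+q$.

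\begin{lemma}\label{bounded}
Any submodule of a tensor space, and any submodule of $U_{\le m}$ for the adjoint action, is spanned by vectors whose index sets have bounded cardinality.
\end{lemma}

\begin{proof}
Since $U_{\le m}$ is a quotient of $\bigoplus_{j\le m}\g^{\otimes j}$ and tensor spaces have finite length, it is enough to consider $Ut$ for a tensor $t$ of degree at most $d$. Let $S$ be the index set of $t$. Give $e_{\pm i}$ height $\pm1$ for $i\in\II\setminus S$, and give the other basis vectors height $0$. The sign of the height defines a decomposition $\g=\g^-\oplus\g^+\oplus\g^0$, and $Ut=U(\g^-)U(\g^+)U(\g^0)t$. The vectors in $U(\g^0)t$ have indices in $S$. All heights in $Ut$ lie in $[-d,d]$, so at most $3d$ further root vectors can be applied with nonzero result. Each of them adds at most two indices.
\end{proof}

We finish with a special case of the correspondence of simple modules given by a Morita context, cf.\ \cite{A}.

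\begin{lemma}\label{morita}
Let $B\subset R$ be prime superalgebras with the same unit, and let $\fc$ be a nonzero ideal of $B$ with $\fc R\fc\subset B$. For a faithful simple $R$-module $L$ put
$$L^\natural=\fc L/\{v\in\fc L\mid \fc v=0\}.$$
Then $L\mapsto L^\natural$ is a bijection between the isomorphism classes of faithful simple $R$-modules and those of faithful simple $B$-modules.
\end{lemma}

\begin{proof}
If $v\in L$ is homogeneous and $\fc v\ne0$, then $R\fc v=L$, so $Bv\supset\fc R\fc v=\fc L$. Also $\fc^2L\neq0$. Hence $L^\natural$ is simple. If $b\in B$ annihilates $L^\natural$, then $\fc b\fc L=0$, and so $b=0$.

Conversely, let $M$ be a faithful simple $B$-module, and set $Q=R\fc\otimes_BM$. For $p\in\fc R$ and $q\otimes m\in Q$ put $\langle p,q\otimes m\rangle=(pq)m$. Then $q'p\,\xi=q'\otimes\langle p,\xi\rangle$ for all $q'\in R\fc$ and $\xi\in Q$. The set $Q_0=\{\xi\mid\langle\fc R,\xi\rangle=0\}$ is a proper $R$-submodule. If $\xi\notin Q_0$ is homogeneous, then $\langle\fc R,\xi\rangle=M$, and hence $R\xi=Q$. So $L(M)=Q/Q_0$ is the unique simple quotient of $Q$. If $r\in R$ annihilates it, then $\fc RrR\fc$ annihilates $M$. Thus $\fc RrR\fc=0$ and $r=0$.

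The image $P$ of $\fc\otimes_BM$ in $L(M)$ is nonzero and satisfies $\fc P=P$. By the first paragraph, $P=\fc L(M)$. The kernel of the surjection $\fc\otimes_BM\to M$ is annihilated by $\fc$, so it maps to zero in $L(M)^\natural$. Therefore $L(M)^\natural\simeq M$. Finally, for a faithful simple $R$-module $L$, multiplication gives a well-defined surjection $R\fc\otimes_BL^\natural\to L$. Hence $L\simeq L(L^\natural)$.
\end{proof}

\section{Weyl superalgebras and prime ideals}

\subsection{Definitions}
Let $E$ be a finite-dimensional superspace, considered up to isomorphism. In type $\fsl$ we set
$$\mathbb W=(V\otimes E)\oplus(V_*\otimes E^*),\qquad G=GL(E).$$
In type $\osp$ we assume that $E$ has a nondegenerate even super-antisymmetric form, and set
$$\mathbb W=V\otimes E,\qquad G=OSp(E).$$
The underlying group of $OSp(E)$ is $Sp(E_{\bar0})\times O(E_{\bar1})$. In both types $\mathbb W$ has an even super-antisymmetric form $\omega$. The \emph{Weyl superalgebra} $W=W_E$ is generated by $\mathbb W$ with relations $[a,b]=\omega(a,b)$. The supergroup $G$ acts on $W$. Quadratic elements give a homomorphism $\pi_E:U\to W^G$ with $[\pi_E(y),a]=y\cdot a$ for $y\in\g$, $a\in\mathbb W$.

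The superalgebra $W$ is the tensor product of the Weyl superalgebras attached to the individual indices, and to $e_0$ if present. Consequently, \emph{a product of nonzero elements of $W$ which involve disjoint sets of these factors is nonzero}.

We regard $W$ as a $\g$-module by left multiplication. For a simple tensor module $T$ put
$$I(E,T)=\Ann_U(W_E\otimes T),\qquad I(E)=I(E,\C)=\ker\pi_E,\qquad A_E=U/I(E).$$
Any given $u\in U$ acts on $W\otimes t$ as $\pi_E(u)\otimes1$ for a suitable $0\ne t\in T$ with indices in $\JJ$ away from those of $u$. Hence
\begin{equation}\label{incl}
I(E,T)\subset I(E).
\end{equation}

\subsection{Immanants}
A \emph{free monomial} of degree $k$ is a product $X_{i_1j_1}\cdots X_{i_kj_k}$ with $2k$ distinct indices in $\JJ$. Its factors are even and commute.

\begin{lemma}\label{free}
Let $T\subset\TT=V^{\otimes p}\otimes V_*^{\otimes q}$ be a simple tensor module of degree $d$. Free monomials of degree greater than $d$ annihilate $\TT$. A free monomial of degree $d$ acts on $\TT$ by a finitary matrix in the monomial basis, and its action on $T$ is nonzero.
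\end{lemma}

\begin{proof}
The product of two factors of a free monomial annihilates $V$ and $V_*$. So distinct factors must act on distinct tensor factors of $\TT$. This gives the first two claims. The monomial $X_{i_1j_1}\cdots X_{i_dj_d}$ sends the traceless tensor
$$(c_\lambda\otimes c_\mu)(e_{j_1}\otimes\dots\otimes e_{j_p}\otimes e_{-i_{p+1}}\otimes\dots\otimes e_{-i_d})$$
to plus or minus the same tensor with the letters $i$ and $j$ exchanged.
\end{proof}

For a partition $\nu$ of $k$ with irreducible character $\chi_\nu$, and for $2k$ distinct indices in $\JJ$, set
$$\Imm_\nu=\sum_{\sigma\in S_k}\chi_\nu(\sigma)X_{i_1j_{\sigma(1)}}\cdots X_{i_kj_{\sigma(k)}}\in U.$$
The elements obtained from the various choices of indices are called \emph{copies} of $\Imm_\nu$. Copies are \emph{disjoint} if their index sets are.

Let $P=\C e_i\otimes E$ for $i\in\JJ$, and let $\dim P=(r|s)$. Up to a sign, $\pi_E(X_{ij})$ is the canonical element of $P\otimes P^*$, placed at the indices $i,j$. So $\pi_E(\Imm_\nu)$ lies in a subspace $P^{\otimes k}\otimes(P^*)^{\otimes k}=\End(P^{\otimes k})$ of $W$, where it is a nonzero multiple of the isotypic projector for $\nu$. Denote by $\rho(E)$ the rectangle with $r+1$ rows and $s+1$ columns. The hook theorem \cite{BR}, \cite{Se} says that this projector vanishes exactly when $\nu\supset\rho(E)$. Thus
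\begin{equation}\label{hook}
\pi_E(\Imm_\nu)=0\iff\nu\supset\rho(E).
\end{equation}

Let $\rho^-(E)$ be $\rho(E)$ with its corner box removed. We put
$$w=\Imm_{\rho(E)},\qquad \delta=\Imm_{\rho^-(E)}.$$
Then $\pi_E(w)=0$, while any product of disjoint copies of $\delta$ has nonzero image in $W$. Let $i=i_k$ and $j=j_k$ be the last two indices of $w$. By the branching rule, the coefficient of $X_{ij}$ in $w$ is the copy of $\delta$ on the remaining indices. Hence the coproduct of $w$ has the form
\begin{equation}\label{coprod}
w\otimes1+\delta\otimes X_{ij}+\sum w'\otimes w'',
\end{equation}
where each $w''$ is a free monomial whose weight has a nonzero coordinate at some index of $\delta$.

\subsection{Prime ideals}
An ideal is \emph{integrable} if it is the annihilator of an integrable module. We use the following result, see \cite[Propositions 4.4 and 4.8]{PP1}, \cite[Theorem 2.1]{PP2}, \cite[Section 6]{F}. For $\g=\fsl(\infty)$ or $\fo(\infty)$, the nonzero integrable prime ideals are the annihilators of the modules
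\begin{equation}\label{list}
(S^\bullet V)^{\otimes a}\otimes(\Lambda^\bullet V)^{\otimes b}\otimes\mathrm{Spin}^{\otimes\epsilon}\otimes T,\qquad a,b\in\Z_{\ge0},
\end{equation}
and these annihilators are pairwise distinct. Here $\epsilon=0$ for $\fsl(\infty)$ and $\epsilon\in\{0,1\}$ for $\fo(\infty)$. For $\fsl(\infty)$ the references use the product of Schur powers of $V$ and $V_*$ with socle $T$, which has the same annihilator as $T$ \cite[Section 3]{PP2}.

By \cite{PP2} and \cite{F}, all primitive ideals of these two Lie algebras are integrable. In order to apply Corollary \ref{ideals} we need this for prime ideals. The proof uses localization at a long root vector, as in \cite{Jo}.

\begin{lemma}\label{integrable}
For $\g=\fsl(\infty)$ or $\fo(\infty)$, every nonzero prime ideal $I$ of $U$ is integrable.
\end{lemma}

\begin{proof}
We take $\II=\II_{\bar0}=\Z_{>0}$, without $e_0$. Let $W_1$ be $W_E$ for $E=\C^{1|0}$ in type $\fsl$, and for $E=\C^{2|0}$ in type $\osp$. It acts faithfully on $S^\bullet V$. For an ideal $K$, let $K^\flat$ be the kernel of the diagonal map $U\to W_1\otimes U/K$. Put $e=X_{12}$. We claim that if $I$ is prime and $e$ is not nilpotent in $B=U/I$, then $I=K^\flat$ for a prime ideal $K$.

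First, $e$ is not a zero divisor in $B$. Let $\g=\bigoplus_{|n|\le2}\g_n$ be the grading by the coroot of $e$, so that $\g_2=\C e$. Suppose $e^kb=0$ with $b\ne0$. Since $\g_{\ge0}$ normalizes $\C e$, the element $e^k$ kills $\ad U(\g_{\ge0})b$. Since $(\ad e)^3\g=0$, the equality $e^lb'=0$ implies $e^{l+2}[y,b']=0$ for all $y\in\g$. The grading is bounded on each $U_{\le m}$, so only boundedly many factors from $\g_{<0}$ are needed to obtain $\ad(U)b$. Hence one power of $e$ kills $\ad(U)b\cdot B=BbB$, contrary to primeness. The other side is symmetric. As $\ad e$ is locally nilpotent, $B$ embeds in the Ore localization $B[e^{-1}]$.

Let $V''$ be obtained by omitting the indices $1,2$, and let $\g''=\g(V'')$. We have $\g_1=L\oplus L'$, where $L,L'$ are abelian $\g''$-submodules which are paired by the bracket into $\C e$. They are isomorphic to $V''$ and $V''_*$ in type $\fsl$, and both to $V''$ in type $\osp$. So $L$ and $L'e^{-1}$ generate a copy of $W_1(V'')$ in $B[e^{-1}]$. Let $\pi'':\g''\to W_1(V'')$ be the quadratic homomorphism. Then $y\mapsto y-\pi''(y)$ is a homomorphism from $\g''$ to the centralizer of $W_1(V'')$. Let $K''$ be its kernel in $U(\g'')$. Since $W_1(V'')$ is central simple, $I\cap U(\g'')=(K'')^\flat$. The isomorphism $\g\to\g''$ given by $i\mapsto i+2$ agrees with an inner automorphism on each finite-dimensional subalgebra. It therefore carries $I$ to $I\cap U(\g'')$. Thus $I=K^\flat$ for a proper ideal $K$.

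By Zorn's lemma we can take $K$ maximal with this property. If $K_1,K_2\supset K$ and $K_1K_2\subset K$, then $K_1^\flat K_2^\flat\subset I$. So $K_i^\flat=I$ and $K_i=K$ for some $i$. Thus $K$ is prime, which proves the claim.

After $m$ applications of the claim, $I$ is the kernel of $U\to W_1^{\otimes m}\otimes U/K_m$ for a prime ideal $K_m$. Let $0\neq u\in I$ have $n$ indices. In the degree filtration of the first factor, the leading term of the image of $u$ is $\mu^*(\operatorname{gr}u)\otimes1$, where $\mu$ is the moment map. For $m\ge n$ this term is nonzero. Indeed, an $n\times n$ matrix is a sum of $n$ matrices of rank at most one, and a skew $2n\times2n$ matrix is a sum of $n$ skew matrices of rank at most two. So the process stops, and $e$ is nilpotent modulo some $K_m$. Conjugates of $e$ span $\g$, hence $U/K_m$ is an integrable module by the PBW theorem. Finally, $I=\Ann\big((S^\bullet V)^{\otimes m}\otimes U/K_m\big)$.
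\end{proof}

\begin{proposition}\label{primes}
For every $\g$, the ideals $I(E,T)$ are pairwise distinct and are exactly the nonzero prime ideals of $U$.
\end{proposition}

\begin{proof}
The ideals $I(E)$ correspond under Corollary \ref{ideals}, because $W_E(V')\subset W_E(V)$. The ideals $\Ann T$ correspond, because the action on $T$ is given by Brauer maps. Hence so do the ideals $I(E,T)$, which are the preimages of $I(E)\otimes U+U\otimes\Ann T$ under the coproduct. We may thus assume that $V$ is purely even. Then $I(E,T)$ is the annihilator of the module \eqref{list}, where $\dim E=(a|b)$ in type $\fsl$ and $\dim E=(2a|2b+\epsilon)$ in type $\osp$. It remains to apply Lemma \ref{integrable}.
\end{proof}

In particular, a nonzero annihilator of a simple module equals $I(E,T)$ for a unique pair $(E,T)$. We call $\dim E_{\bar0}+\dim E_{\bar1}$ the \emph{level} of the module.

\begin{corollary}\label{criterion}
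Let $M$ be a simple $A_E$-module which is not faithful. Then the level of $M$ is less than $\dim E_{\bar0}+\dim E_{\bar1}$, and some product of disjoint copies of $\delta$ annihilates $M$. No such product annihilates a faithful $A_E$-module.
\end{corollary}

\begin{proof}
Let $\Ann_UM=I(E',T')$. By \eqref{incl} we have $I(E)\subsetneq I(E',T')\subset I(E')$. Hence $E'\ne E$, and \eqref{hook} gives $\rho(E')\subsetneq\rho(E)$. Then $\rho(E')\subset\rho^-(E)$, so $\pi_{E'}(\delta)=0$. By Lemma \ref{free}, a product of more than $\deg T'$ disjoint copies of $\delta$ annihilates $W_{E'}\otimes T'$. The last claim holds since such products are nonzero in $A_E$.
\end{proof}

\section{The translation principle at infinity}

Throughout this section we fix $E$ and a simple tensor module $T\subset\TT=V^{\otimes p}\otimes V_*^{\otimes q}$ of degree $d$. Put
$$A=A_E,\qquad D=U/\Ann T,\qquad R=A\otimes D.$$
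Let $\Delta:U\to R$ be the diagonal homomorphism. Its image $B=U/I(E,T)$ is prime by Proposition \ref{primes}.

Let $F$ be the ideal of $D$ generated by the free monomials of degree $d$, and set $\Omega=A\otimes F$. By Lemma \ref{free}, $F$ is nonzero and its elements are restrictions of finitary matrices on $\TT$. Under the adjoint action, these matrices form a tensor space. So $F$ has finite length under this action, and we can fix $m$ such that $F$ lies in the image of $U_{\le m}$. The identity $y\otimes1=\Delta(y)-1\otimes y$ for $y\in\g$ shows, by induction on degree, that
\begin{equation}\label{omega}
\Omega=B\,(1\otimes F).
\end{equation}

\begin{lemma}\label{R}
The superalgebra $R$ is prime, and $M\mapsto M\otimes T$ is a bijection between the isomorphism classes of faithful simple $A$-modules and those of faithful simple $R$-modules.
\end{lemma}

\begin{proof}
The module $T$ is simple of countable dimension, and each of its weight spaces is purely even or purely odd. So its only endomorphisms are scalars, and $D$ is dense in $\End T$. Since $F\ne0$ consists of operators of finite rank, $D$ contains an even idempotent $f$ of rank one. Then $fDf=\C f$, and $Df\simeq T$ up to parity. By density, each nonzero ideal of $R$ contains $J\otimes f$ for a nonzero ideal $J$ of $A$. As $A$ is prime, so is $R$.

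If $M$ is a simple $A$-module, then $M\otimes T$ is simple by density. Its annihilator is $(\Ann_AM)\otimes D$, and $M=\Hom_D(T,M\otimes T)$. Conversely, let $L$ be a faithful simple $R$-module. Then $M=(1\otimes f)L$ is a simple $A$-module, and $L$ is a quotient of the simple module $M\otimes Df$.
\end{proof}

\begin{lemma}\label{meet}
$B\cap\Omega\neq0$.
\end{lemma}

\begin{proof}
Let $u=w_1\cdots w_d$ be a product of $d$ disjoint copies of $w$. As $\pi_E(w_a)=0$, each term of $\Delta(w_a)$ has a second factor of positive degree. By Lemma \ref{free}, the only terms which survive in $\Delta(u)$ have as second factor a product of $d$ root vectors, one from each $w_a$. Thus $\Delta(u)\in\Omega$. These products have distinct weights. By \eqref{coprod}, one of them has as coefficient a product of $d$ disjoint copies of $\delta$. The corresponding term is nonzero by Lemma \ref{free}, and so $\Delta(u)\neq0$.
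\end{proof}

The following lemma is the key observation. Between two elements of $B\cap\Omega$, the action of $\g$ on $T$ alone can be expressed through the diagonal action, at the cost of one copy of $\delta$ for each factor.

\begin{lemma}\label{far}
Let $u,u'\in U$ satisfy $\Delta(u),\Delta(u')\in\Omega$, and let $y_1,\dots,y_l\in\g$. Let $\delta_1,\dots,\delta_l$ be disjoint copies of $\delta$ which avoid the indices of $u,u',y_1,\dots,y_l$. Then
$$\Delta(\delta_1\cdots\delta_l)\,\Delta(u)\,(1\otimes y_1\cdots y_l)\,\Delta(u')\in B.$$
\end{lemma}

\begin{proof}
Finitary permutations of $\JJ$ act on $U$, $W$ and $T$, hence on $R$, and they preserve $B$. Those which fix the indices of $u,u',y_1,\dots,y_l$ permute the admissible choices of $\delta_1,\dots,\delta_l$ transitively. So we may assume that the $\delta_a$ avoid any prescribed finite set $S$ of indices.

Fix distinct $i,j\in\JJ$. Since $\g$ is simple, $y_a=\ad(z_a)X_{ij}$ for some $z_a\in U$. Write $b=\Delta(u)$ and $b'=\Delta(u')$ as finite sums of tensor products of elements of $A\subset W$ with finitary matrices. Let $S$ contain $i,j$, the indices of all $z_a$, and all indices which occur in these sums. We call the indices of $\delta_1,\dots,\delta_l$ \emph{far}.

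Let $w_a$ be the copy of $w$ in which $X_{ij}$ has coefficient $\delta_a$, and put $v_a=\ad(z_a)w_a$. Apply $\ad(z_a)$ to \eqref{coprod}. Elements of $\g$ with indices in $S$ commute with $\delta_a$ and do not change the far coordinates of weights. Therefore, in $R$,
$$\Delta(v_a)=\delta_a\otimes y_a+\sum v'\otimes v''.$$
Here each $v''$ is a weight vector whose weight has a nonzero coordinate at an index of $\delta_a$, and zero coordinates at the indices of the other copies. Multiplying these equalities, we obtain
$$\Delta(v_1\cdots v_l)=\delta_1\cdots\delta_l\otimes y_1\cdots y_l+\xi,$$
where the second factor of each term of $\xi$ has a weight with a nonzero far coordinate.

The matrices which occur in $b'$ take values in tensors without far indices. The matrices which occur in $b$ kill every weight vector whose weight has a nonzero far coordinate. Hence $b\,\xi\, b'=0$. Furthermore, $\delta_1\cdots\delta_l\otimes1$ commutes with $b$. Root vectors with far indices kill the images of the matrices in $b$, so $(\delta_1\cdots\delta_l\otimes1)\,b=\Delta(\delta_1\cdots\delta_l)\,b$. Thus
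$$\Delta(\delta_1\cdots\delta_l)\,b\,(1\otimes y_1\cdots y_l)\,b'=b\,\Delta(v_1\cdots v_l)\,b',$$
and the right-hand side lies in $B$.
\end{proof}

\begin{proposition}\label{conductor}
There is a nonzero ideal $\fc$ of $B$ with $\fc R\fc\subset B$.
\end{proposition}

\begin{proof}
By Lemma \ref{meet} there is $u_0\in U$ with $0\ne\Delta(u_0)\in\Omega$. Put $H=\ad(U)u_0$. Then $\mathfrak b=B\Delta(H)=\Delta(H)B$ is a nonzero ideal of $B$ contained in $\Omega$. By Lemma \ref{bounded}, there is an $n$ such that $H$ is spanned by elements with at most $n$ indices. Consider the $\ad\g$-stable subspace
$$Y=\Delta(H)\,(1\otimes U_{\le m})\,\Delta(H)\subset R.$$
It is spanned by elements $\eta=\Delta(u)(1\otimes y_1\cdots y_l)\Delta(u')$ with $l\le m$, where $u,u',y_1,\dots,y_l$ have at most $2n+2m$ indices altogether.

Fix a product $Z$ of $2n+3m$ disjoint copies of $\delta$. For each $\eta$ as above, at least $m$ of these commuting copies avoid the indices in question. Lemma \ref{far} gives $\Delta(Z)\eta\in B$. Hence $\Delta(Z)$ belongs to
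$$\mathfrak d=\{b\in B\mid bY\subset B\}.$$
This is an $\ad\g$-stable left ideal of $B$, and therefore an ideal. It is nonzero, since $Z\notin I(E)\supset I(E,T)$. By \eqref{omega} and the choice of $m$,
$$\mathfrak d\,\mathfrak b\,\Omega\,\mathfrak b=\mathfrak d\,\Delta(H)(1\otimes F)\Delta(H)\,B\subset\mathfrak d\,YB\subset B.$$
Put $\fc=\mathfrak d\mathfrak b^2$, which is nonzero as $B$ is prime. Since $\mathfrak bR\subset\Omega$ and $\fc\subset\mathfrak b$, we get $\fc R\fc\subset\mathfrak d\,\mathfrak b\,\Omega\,\mathfrak b\subset B$.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{translation}
Let $T$ be a simple tensor module, and let $M$ be a simple $\g$-module with annihilator $I(E)$.
\begin{enumerate}
\item[(a)] There are submodules $M''\subset M'\subset M\otimes T$ such that $M*T:=M'/M''$ is simple with annihilator $I(E,T)$, while $M''$ and $(M\otimes T)/M'$ are annihilated by a strictly larger ideal which does not depend on $M$. In particular, $M*T$ is the only simple subquotient of $M\otimes T$ with annihilator $I(E,T)$.
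\item[(b)] The map $M\mapsto M*T$ is a bijection between the isomorphism classes of simple $\g$-modules with annihilator $I(E)$ and those with annihilator $I(E,T)$.
\item[(c)] $M*T$ is a weight module if and only if $M$ is. An element of $\g_{\bar0}$ acts locally finitely on $M*T$ if and only if it does so on $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\fc$ from Proposition \ref{conductor}, and put $M'=\fc(M\otimes T)$ and $M''=\{v\in M'\mid\fc v=0\}$. Claims (a) and (b) follow from Lemmas \ref{R} and \ref{morita}.

Both properties in (c) hold for $T$, so they pass from $M$ to the subquotient $M*T$ of $M\otimes T$. For the converse, note that they hold for the adjoint action on $R$. They therefore pass from $M*T$ to $R\fc\otimes_B(M*T)$, and to its quotient $M\otimes T$. On $M\otimes T$ the operator $y\otimes1$ is the difference of the commuting operators $\Delta(y)$ and $1\otimes y$. Hence the properties pass to $M$.
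\end{proof}

\begin{remark}
For $E=0$ the theorem says that a simple tensor module is determined by its annihilator, up to parity. For $\fsl(\infty)$ this is Sava's theorem \cite{Sa}. For $E\ne0$ the passage to a subquotient is necessary. For instance, let $\bigoplus N_k$ be a graded module over the Weyl algebra of $V\oplus V_*$. Multiplication $N_0\otimes V\to N_1$ is a homomorphism of $\fsl(V)$-modules, and its target is annihilated by $I(\C^{1|0})$.
\hfill$\bigcirc$
\end{remark}

\section{Classification of simple modules with nonzero annihilator}

It remains to describe the faithful simple modules over $A=A_E$. Put $C=W^G$. By the first fundamental theorem of invariant theory, the invariants of $G$ in mixed tensor powers of $E$ are spanned by products of canonical pairings, see \cite{Se}, \cite{BR} for $GL(E)$ and \cite{DLZ} for $OSp(E)$. Since $W\simeq S^\bullet\mathbb W$ as a $G$-module, the elements of $C$ of degree at most $2l$ are combinations of products of at most $l$ quadratic invariants.

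In type $\osp$ this means that $C=A$. In type $\fsl$ we extend $\pi_E$ to $\fgl(V)$ by normal ordering, that is, we write factors from $V\otimes E$ to the left of factors from $V_*\otimes E^*$. Then $C=\pi_E(U(\fgl(V)))$.

\begin{lemma}\label{invariants}
The superalgebra $C$ is prime and has a nonzero ideal $K$ contained in $A$. Restriction is a bijection between the isomorphism classes of faithful simple $C$-modules and those of faithful simple $A$-modules.
\end{lemma}

\begin{proof}
Only type $\fsl$ needs a proof. Let $h=\pi_E(X_{ii})$ for some $i\in\JJ$. A different choice of $i$ changes $h$ by an element of $\pi_E(\g)$. On any given element, $\ad h$ agrees with $\ad(X_{ii}-X_{jj})$ for a suitable $j$. So $\ad h$ preserves $A$ and all its ideals, and $C=\sum_{l\ge0}Ah^l$.

Let $k$ be the degree of $w$. Normal ordering identifies $W$ with $S^\bullet(V\otimes E)\otimes S^\bullet(V_*\otimes E^*)$. In this space the identity $\pi_E(w)=0$ remains valid after any substitution of indices from $\JJ$ in the second factor.

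First substitute $i_k$ for $j_k$, having placed the factor which contains $e_{i_k}$ at the left of each monomial of $w$. The resulting products are normally ordered, and the only diagonal matrix which occurs is $X_{i_ki_k}$. Hence $\pi_E(\delta X_{i_ki_k})\in A$. Thus
$$\mathfrak a=\{a\in A\mid ah\in A\}$$
contains the images of all copies of $\delta$. It is an $\ad\g$-stable left ideal, hence an ideal of $A$. By induction, $\mathfrak a^lh^l\subset A$ for all $l$.

Next substitute $i_a$ for $j_a$, for all $a$. We find that the image of
$$\sum_\sigma\chi_{\rho(E)}(\sigma)X_{i_1i_{\sigma(1)}}\cdots X_{i_ki_{\sigma(k)}}$$
has degree less than $2k$. So it is a combination of products of fewer than $k$ elements of $\pi_E(\fgl(V))$. Only $\sigma=1$ contributes to the coefficient of $h^k$, and $\chi_{\rho(E)}(1)\ne0$. Therefore $h^k\in\sum_{l<k}Ah^l$, and $C=\sum_{l<k}Ah^l$.

It follows that $K=\mathfrak a^kC$ is an ideal of $C$ contained in $A$. It contains the images of all products of $k$ disjoint copies of $\delta$. Choosing the copies away from the indices of a given $0\ne c\in C$, we see that $Kc\neq0$. So each nonzero ideal of $C$ meets $A$ nontrivially, and $C$ is prime. Now apply Lemma \ref{morita} to $A\subset C$ and $\fc=K$. Since $K$ is an ideal of $C$, we have $L^\natural=L$.
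\end{proof}

A \emph{$(W,G)$-module} is a $W$-module $N$ with a rational action of $G$ for which the action map $W\otimes N\to N$ is equivariant. Its space of invariants $N^G$ is a $C$-module, and hence a $\g$-module. We call a simple $(W,G)$-module \emph{nondegenerate} if $\Ann_UN^G=I(E)$. By Lemma \ref{invariants}, this is equivalent to $N^G$ being faithful over $C$.

Taking $G$-invariants is not exact in general, so we use averaging. The underlying group of $G$ is reductive. Hence $\C[G]$ has a nonzero invariant integral \cite{MSS}. Composing the coaction with this integral gives a map
$$\av:N\to N^G$$
for each rational $G$-module $N$, and these maps commute with $G$-homomorphisms. In particular, $\av:W\to C$ is a map of $C$-bimodules, so $J=\av(W)$ is an ideal of $C$. Up to parity, $W$ contains all mixed tensor powers of $E$, whose matrix coefficients span $\C[G]$. Therefore $J\neq0$.

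\begin{proposition}\label{howe}
For a nondegenerate simple $(W,G)$-module $N$, the $\g$-module $N^G$ has a unique simple submodule, namely $\Theta(N):=\av(N)$. The map $\Theta$ is a bijection between the isomorphism classes of nondegenerate simple $(W,G)$-modules and those of simple $\g$-modules with annihilator $I(E)$.
\end{proposition}

\begin{proof}
Let $0\neq v\in N^G$ be homogeneous. Then $Wv=N$, so $\av(N)=Jv$. Hence $\av(N)=JN^G$, which is nonzero by faithfulness. This space lies in every nonzero $C$-submodule of $N^G$, so it is a simple $C$-module. If $c\in C$ annihilates it, then $cJ=0$, and so $c=0$. By Lemma \ref{invariants}, $\av(N)$ is a faithful simple $A$-module. Moreover $Av\supset KJv=\av(N)$, so it lies in every nonzero $\g$-submodule of $N^G$.

Conversely, let $M$ be a faithful simple $A$-module, regarded as a $C$-module by Lemma \ref{invariants}. Consider the $(W,G)$-module $Q=W\otimes_CM$. It is nonzero, since the map $a\otimes m\mapsto\av(a)m$ has image $JM=M$. It is generated by $1\otimes M\simeq M$, and
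$$\av(Q)=1\otimes JM=1\otimes M.$$
A proper $(W,G)$-submodule of $Q$ meets $1\otimes M$ trivially, so it is killed by $\av$. The sum of all proper submodules is then also killed by $\av$, and hence is proper. Thus $Q$ has a unique simple quotient $N$, and $\av(N)\simeq M$. In particular $N$ is nondegenerate. Any simple $(W,G)$-module $N'$ with $\av(N')\simeq M$ is a quotient of $Q$, and so is isomorphic to $N$.
\end{proof}

If $E$ is purely even or purely odd, then $G$ is a reductive group and $\Theta(N)=N^G$.

The following is our second main result.

\begin{theorem}\label{classification}
Let $\g$ be $\fsl(m|n)$ or $\osp(m|2n)$ with $m+n=\infty$. Consider the triples $(E,N,T)$, where $N$ is a nondegenerate simple $(W_E,G)$-module and $T$ is a simple tensor module. The map
$$(E,N,T)\longmapsto\Theta(N)*T$$
is a bijection from the isomorphism classes of such triples onto the isomorphism classes of simple $\g$-modules with nonzero annihilator. The annihilator of $\Theta(N)*T$ is $I(E,T)$.
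\end{theorem}

\begin{proof}
By Proposition \ref{primes}, a nonzero annihilator of a simple module is $I(E,T)$ for a unique pair $(E,T)$. Now apply Theorem \ref{translation} and Proposition \ref{howe}.
\end{proof}

\begin{corollary}\label{subquotient}
A simple $\g$-module has nonzero annihilator if and only if it is a subquotient of $L\otimes T$ for a simple module $L$ over some $W_E$ and a simple tensor module $T$.
\end{corollary}

\begin{proof}
The module $L\otimes T$ is annihilated by $I(E,T)\neq0$. Conversely, consider $\Theta(N)*T$. As a $W$-module, $N$ is generated by any nonzero homogeneous vector of $\Theta(N)$. So it has a simple quotient $L$, and $\Theta(N)$ embeds in $L$.
\end{proof}

\section{On weight modules and the comparison with Lie algebras}

The superspaces $E$ of level one are $\C^{1|0}$ and $\C^{0|1}$ in type $\fsl$, and $\C^{0|1}$ in type $\osp$. They give the homomorphisms used in \cite{GPS}. In type $\fsl$, the superalgebra $C$ is the degree zero part of the Weyl superalgebra of $V\oplus V_*$, taken with either parity. In type $\osp$, it is the part of even degree of the Weyl superalgebra of $V\otimes\C^{0|1}$.

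The simple weight modules over these superalgebras are multiplicity free, and they are listed explicitly by their supports in \cite[Section 2]{GPS}. We call such a module \emph{of oscillator type} if it is not a tensor module up to parity. In type $\osp$ these are the spinor-oscillator type modules of \cite{GPS}.

\begin{theorem}\label{weight}
The simple weight $\g$-modules of level one, with no restriction on weight multiplicities, are exactly the modules $Y*T$, where $Y$ is of oscillator type and $T$ is a simple tensor module. The pair $(Y,T)$ is unique up to isomorphism.
\end{theorem}

\begin{proof}
By Theorem \ref{translation}, we have to determine the faithful simple weight $A_E$-modules. By Lemma \ref{invariants}, these are the faithful simple $C$-modules on which $\h$ acts semisimply. Each weight space of such a module is simple over the centralizer of $\h$ in $C$. This centralizer is the commutative algebra generated by the elements $\pi_E(X_{ii})$, so the weight spaces are one-dimensional. Thus the module is a weight $C$-module in the sense of \cite{GPS}.

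It remains to see which simple weight $C$-modules $Y$ are faithful. The annihilator of $Y$ in $A$ is prime, since every ideal $\mathfrak a$ of $A$ satisfies $\mathfrak aC=C\mathfrak a$. If it is nonzero, then the proof of Corollary \ref{criterion} shows that $\Ann_UY=\Ann T'$ for a simple tensor module $T'$. Some element of $U/\Ann T'$ has rank one on $T'$, so $Y$ contains $T'$ up to parity. A $\g$-submodule of $Y$ is a sum of weight spaces, hence a $C$-submodule. So $Y$ is $T'$ up to parity. Conversely, tensor modules have level zero and are not faithful.
\end{proof}

\begin{example}
Let $\g=\fsl(\infty)$, and let $\mu=(\mu_i)$ be a sequence with all $\mu_i\notin\Z$. Let $Y$ be spanned by the monomials $x^{\mu+\alpha}$ for $\alpha$ in the root lattice, with $X_{ij}$ acting as $x_i\partial_j$. No root vector acts locally finitely on $Y$. By Theorem \ref{translation}(c), all root vectors act injectively on the simple module $Y*T$. So all its nonzero weight spaces have the same dimension. By \cite{GrP}, a non-integrable simple bounded weight module has annihilator $I(\C^{1|0})$. Hence, for $T\neq\C$, every nonzero weight space of $Y*T$ is infinite dimensional.
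\end{example}

We end with two analogues of Gorelik's theorem, in which a condition on the annihilator replaces typicality. For $T=\C$ and bounded weight modules, the first one is contained in \cite[Sections 3 and 4]{GPS}.

\begin{corollary}\label{even}
Let $\g=\osp(m|2n)$ with $m,n>0$ and $m+n=\infty$, and let $E=\C^{0|1}$. For every $T$, the map $M*T\mapsto M_{\bar0}$ is a bijection between the isomorphism classes of simple $\g$-modules with annihilator $I(E,T)$ and those of simple purely even $\g_{\bar0}$-modules annihilated by $I(E)\cap U(\g_{\bar0})$.
\end{corollary}

\begin{proof}
Here $W$ is the tensor product of the Clifford algebra of $V_{\bar0}$ and the Weyl algebra of $V_{\bar1}$. The algebra $A_{\bar0}$ is the tensor product of their parts of even degree, so $A_{\bar0}=\pi_E(U(\g_{\bar0}))$. Choose $\xi\in V_{\bar0}$ and $p,q\in V_{\bar1}$ with $\xi^2=1$ and $[p,q]=1$ in $W$. Then $(\xi p)(\xi q)-(\xi q)(\xi p)=1$, so $A_{\bar1}A_{\bar1}=A_{\bar0}$. Hence $M\mapsto M_{\bar0}$ is an equivalence from $A$-modules to $A_{\bar0}$-modules, with inverse $A\otimes_{A_{\bar0}}\cdot$.

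A vector of a tensor module is killed by $\g(V'')$ for some infinite-dimensional $V''\subset V'$. But $\pi_E(U(\g(V'')))$ is the even part of a Clifford or Weyl algebra of infinite rank, and has no one-dimensional module. So no tensor module is an $A$-module. By Corollary \ref{criterion} and Theorem \ref{translation} in level zero, all simple $A$-modules are faithful. It remains to apply Theorem \ref{translation}.
\end{proof}

\begin{corollary}\label{corner}
Let $(\g,\g',E)$ be one of the triples
$$\big(\fsl(\infty|n),\,\fsl(\infty),\,\C^{r|0}\big),\qquad\big(\osp(2n|\infty),\,\fsp(\infty),\,\C^{0|r}\big),\qquad\big(\osp(\infty|2n),\,\fo(\infty),\,\C^{2r|0}\big),$$
with $n$ and $r$ finite. For every $T$ there is a bijection between the isomorphism classes of simple $\g$-modules with annihilator $I(E,T)$ and those of simple $\Z_2$-graded $\g'$-modules with annihilator $I(E,T)\cap U(\g')$.
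\end{corollary}

\begin{proof}
By Theorem \ref{translation} for $\g$ and $\g'$, we may assume that $T=\C$. Let $W'$ be the Weyl superalgebra attached to $\g'$ and $E$. Let $L$ be the finite-dimensional homogeneous component of $V$ in the first case, and a Lagrangian subspace of this component in the other two cases. The space $L\otimes E$ is purely odd. If $\Lambda$ denotes the Grassmann algebra it generates, then $W=W'\otimes\End\Lambda$, compatibly with the action of $G$.

The projection $f$ of $\Lambda$ onto its component of degree zero is a $G$-invariant even idempotent, and $fCf=(W')^G$. The map $M\mapsto fM$ is a bijection between the simple $C$-modules with $fM\neq0$ and the simple $fCf$-modules. Since $C$ is prime, $fJ'f\ne0$ for each nonzero ideal $J'$ of $C$. So this bijection matches the faithful modules. Lemma \ref{invariants} completes the proof.
\end{proof}

\end{document}
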